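# An Approximation Scheme for Robustly Guarding Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Filtser, Katz and Mitchell showed how to find $O(\alpha^{-6})\,\mathrm{OPT}_\alpha$ points that $\alpha/8$-robustly guard a polygon, where $\mathrm{OPT}_\alpha$ is the least number of $\alpha$-robust guards. We give an efficient polynomial-time approximation scheme: $(1+\varepsilon)\,\mathrm{OPT}_\alpha$ points that guard the polygon $(1-\varepsilon)\alpha$-robustly. It applies to polygons with holes and to every feasible $\alpha$. Unless P = NP, neither $\varepsilon$ can be removed. In fact, if no robustness may be lost, then no constant factor is achievable for any fixed $\alpha$, even in simple polygons. To prove this, we show that covering points in the plane by lines is NP-hard to approximate within any constant.

## 1 Introduction

The art gallery problem asks for a smallest set of points that together see a given polygon $P$. It is difficult to solve even approximately, partly because good solutions may need very precisely placed guards.

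Das, Filtser, Katz and Mitchell [13] proposed a model that tolerates imprecision. A point $g$ *$\alpha$-robustly guards* $p$ if $p$ sees the whole disk of radius $\alpha|pg|$ around $g$. Let $\mathrm{OPT}_\alpha$ be the least number of points that guard $P$ in this sense. For $\alpha\le 1/2$, their main theorem computes in polynomial time an implicit representation of $O(\alpha^{-6})\,\mathrm{OPT}_\alpha$ points that $\alpha/8$-robustly guard $P$. We know of no later improvement. The theorem loses both in the number of guards and in their robustness. In this paper we show that both losses can be made arbitrarily small, and that neither can be eliminated.

**Our techniques and results.** Our running times are bit complexities, in terms of the length $N$ of the input. (The bound in [13] is stated in terms of the number of vertices.)

(1) Our main result, Theorem 15, is a deterministic algorithm that finds at most $(1+\varepsilon)\,\mathrm{OPT}_\alpha$ points that $(1-\varepsilon)\alpha$-robustly guard $P$, in time $2^{\mathrm{poly}(1/(\alpha\varepsilon))}N^{O(1)}$. As in [13], the output is implicit, since $\mathrm{OPT}_\alpha$ can be exponential in $N$.

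There are two ingredients. The first is a discretization that replaces each optimal guard by a single candidate (Theorem 14), where [13] uses $O(\alpha^{-4})$ candidates. The second is a dynamic program on a quadtree (Theorem 10). It uses a rounded notion of vision, under which a distant guard affects a cell only through its approximate direction.

(2) In time polynomial in $N$, $1/\alpha$ and $1/\varepsilon$, we obtain robustness $(1-\varepsilon)\alpha$ with approximation factor $O(\min\{\frac1{\alpha\varepsilon},\log\frac N{\alpha\varepsilon}\})$ (Theorem 16).

(3) One would most like a constant factor with no loss of robustness. For every fixed $\alpha$, this is NP-hard even in simple polygons (Theorem 6); previously APX-hardness was known [13]. The main step is the same hardness for covering points by lines (Theorem 5). We also observe that the factor $1+\varepsilon$ cannot be replaced by $1$ (Theorem 7).

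The hardness proofs are in the appendix.

**Related work.** Ordinary point guarding is $\exists\mathbb R$-complete [1], and with holes it is hard to approximate within a logarithmic factor [15]. Bonnet and Miltzow [9] give an $O(\log \mathrm{OPT})$-approximation for simple polygons under general position assumptions. Aschner et al. [4] give a PTAS for a given set of limited-range guards whose ranges have bounded depth. Robust guards occur at many scales, so their ranges need not have bounded depth. Kleist, Kosfeld and Rieck [23] study a different notion of robustness in polyominoes.

From [13] we take the separate treatment of long corridors, the sampling of an arrangement of visibility regions, the smallest-first greedy rule, and the spike box. Shifted grids are due to Hochbaum and Maass [22], and we use the multiscale form of [11, 17].

Covering points by lines is APX-hard [10, 24] and has an $O(\log n)$-approximation; see Dumitrescu and Jiang [14]. We know of no earlier super-constant hardness for it. Such hardness is known for abstract set systems with pairwise intersections of size at most one [24] (see also [21]), and for some geometric problems with prescribed candidates in dimension three and higher [16]. Projections of high-dimensional grids were used in lower bounds for $\varepsilon$-nets [2, 6]. Our analysis adapts the transference method of Green and Tao [20] (see also [12]), and uses the generalized inner product of Babai, Nisan and Szegedy [5].

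## 2 Robust guarding

Let $P$ be a closed polygonal domain, possibly with holes, with $n$ vertices. The coordinates and the parameters $\alpha\in(0,1)$ and $\varepsilon\in(0,1/2]$ are rational, with total bit length $N$. Put $\theta=\arcsin\alpha$. We write $D(x,r)$ for the closed disk of radius $r$ around $x$, and $d(x)$ for the distance from $x$ to $\mathbb R^2\setminus P$. The function $d$ is 1-Lipschitz.

**Definition 1** ([13]). A point $g$ *$\alpha$-robustly guards* $p$, or *$\alpha$-guards* $p$ for short, if the *cone* $\mathrm{conv}(\{p\}\cup D(g,\alpha|pg|))$ lies in $P$. The set of such points $p$ is $\mathrm{Vis}_\alpha(g)$.

The cone is the union of the disks $D(p+t(g-p),\alpha t|pg|)$ for $0\le t\le1$. This gives the following.

**Observation 2.** For $p,g\in P$, the point $g$ $\alpha$-guards $p$ if and only if $d(p+t(g-p))\ge\alpha t|pg|$ for all $t\in[0,1]$. Moreover:

- (a) The relation is closed. If $g$ $\alpha$-guards $p$, then so does every point of the segment $pg$.
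- (b) $D(g,d(g))\subseteq \mathrm{Vis}_\alpha(g)\subseteq D(g,d(g)/\alpha)$.
- (c) If a convex subset of $P$ contains $p$ and $D(g,d(g))$, and $\alpha|pg|\le d(g)$, then $g$ $\alpha$-guards $p$.

We assume that every internal angle of $P$ is at least $2\theta$, since otherwise no finite guard set exists. Under this assumption, every point has a neighborhood in $P$ that is guarded by at most two interior points. For an interior point, use the point itself. For a boundary point with angle at most $\pi$, use a nearby point on the bisector. For a reflex vertex, use a nearby point on each of the two inner normals. By compactness, $\mathrm{OPT}_\alpha$ is finite.

Guarding is expressed by a first-order formula over the reals with $O(1)$ variables and polynomials of constant degree. We use two standard facts about such formulas [7]. They can be decided, and witnesses found, in polynomial time. Also, for a family of planar sets defined by them, one can compute in polynomial time a point in every cell (of every dimension) of the arrangement.

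**Lemma 3.** Let $0<\eta<1/4$. If $g$ $\alpha$-guards $p$ and $|gg'|\le\eta\alpha\max\{|pg|,d(g)\}$, then $g'$ $(1-4\eta)\alpha$-guards $p$.

*Proof.* If $|pg|<d(g)/2$, then $|pg'|\le\frac34d(g)\le d(g')$, and Observation 2(b) applies. Otherwise $|gg'|\le2\eta\alpha|pg|$. Since $2\eta+(1-4\eta)(1+2\eta)\le1$, the disk $D(g',(1-4\eta)\alpha|pg'|)$ lies in $D(g,\alpha|pg|)$. ∎

### 2.1 Maximal guards

Call an interior point $g$ *maximal* if no $g'$ with $d(g')>d(g)$ satisfies $\mathrm{Vis}_\alpha(g')\supseteq\mathrm{Vis}_\alpha(g)$.

For any $g\in P$, the set $\{g':\mathrm{Vis}_\alpha(g')\supseteq\mathrm{Vis}_\alpha(g)\}$ is compact. It contains an interior point of $P$, because a boundary point guards only itself. A point maximizing $d$ on this set is maximal. We may therefore fix an optimal solution $G^*$ that consists of maximal guards.

Compute a power of two $\delta=2^{-O(N)}$ such that every disk of radius $3\delta/\alpha$ meets at most two edges, and meets two only if they are adjacent.

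**Lemma 4.** Let $g$ be maximal. Then (i) $d(g)\ge\delta$, and (ii) if $D(g,3d(g)/\alpha)$ contains no vertex, then $g$ has two distinct nearest points on $\partial P$.

*Proof.* Let $\rho=d(g)$ and $B=D(g,3\rho/\alpha)$. If a statement fails, we move $g$ slightly to a point $g'$ that contradicts maximality. For a small enough move, the cones from the points $p\in\mathrm{Vis}_\alpha(g)$ to $g'$ lie in $B$, so only $P\cap B$ matters.

(i) Suppose $\rho<\delta$. Then $P\cap B=\Omega\cap B$, where $\Omega$ is a half-plane or the wedge at a vertex.

If $\Omega$ is convex, move $g$ by $s>0$ in the direction of its inner bisector. The angle of $\Omega$ is at least $2\theta$, so $d(g')\ge\rho+\alpha s\ge\alpha|pg'|$. By Observation 2(c), $g'$ guards $p$.

Otherwise the complement $O$ of $\Omega$ is open and convex. Let $x$ be the point of $\overline O$ nearest to $g$, and put $g'=g+s(g-x)$. Then $d(g')=(1+s)\rho$. If $|pg|\le\rho$, then $g'$ guards $p$ by Observation 2(b). So let $|pg|>\rho$, which gives $|pg'|\le(1+s)|pg|$. Suppose that the cone from $p$ to $g'$ contains a point $z\in O$. Write $z=(1-t)p+t(g'+y)$ with $t\in[0,1]$ and $\|y\|\le\alpha|pg'|$. The point
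$$\frac{z+tsx}{1+ts}=\frac{1-t}{1+ts}\,p+\frac{t(1+s)}{1+ts}\Big(g+\frac y{1+s}\Big)$$
lies in $O$ by the left-hand side, and in the cone from $p$ to $g$ by the right-hand side. This is impossible, so $g'$ guards $p$.

(ii) The edges meet $B$ in disjoint chords, so the component of $P\cap B$ containing $g$ is convex. If $g$ has a unique nearest boundary point, move $g$ directly away from it by $s$. Then $d(g')=\rho+s\ge\alpha|pg'|$, and Observation 2(c) applies. ∎

### 2.2 Hardness

In Point Line Cover we are given a finite set of points in the plane and must cover it with as few lines as possible. The next three theorems are proved in Appendix A.

**Theorem 5.** Point Line Cover is NP-hard to approximate within any constant factor. This holds even if the coordinates are polynomially bounded integers and the first coordinates are distinct.

**Theorem 6.** Fix a rational $\alpha\in(0,1)$ and any $c\ge1$. It is NP-hard to approximate $\mathrm{OPT}_\alpha$ within factor $c$ in simple polygons. Moreover, unless P = NP, no algorithm finds at most $c\,\mathrm{OPT}_\alpha$ points that $(1-\varepsilon)\alpha$-guard $P$ in time $\mathrm{poly}(N,1/\varepsilon)$.

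**Theorem 7.** There is an $\alpha_0>0$ such that, for every fixed $\alpha\le\alpha_0$, it is NP-hard to find at most $\mathrm{OPT}_\alpha$ points that guard a polygon with holes, even under ordinary visibility.

### 2.3 Robustly guarding a discrete set of points

Call a finite set $Q$ of interior points *$\sigma$-sparse*, for $\sigma\le1$, if $|qq'|\ge\sigma\min\{d(q),d(q')\}$ for all distinct $q,q'\in Q$. In this subsection we are given such a set $Q$ and a finite set $S\subseteq P$. We assume that some $k$ points of $Q$ $\alpha$-guard $S$.

Let $m$ be the least odd integer with $m\ge6/\varepsilon$, and let $\kappa=\varepsilon\alpha/12$. The *level* of $q\in Q$ is the least integer $j$ with $2^j>2m\,d(q)/\alpha$. Let $J$ be the largest level. For a *shift* $a\in\{0,\dots,m-1\}$, the *cells of level $j$* are the half-open squares of the grid $2^j\mathbb Z^2+(a2^J/m)(1,1)$. These grids are nested. Fix a shift for now.

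**Rounded vision.** Order $S$ arbitrarily. For $p\in S$ and $t>0$, let $p[t]$ be the first point of $S$ in the cell of level $\lfloor\log_2(\kappa t/2)\rfloor$ that contains $p$. Then $\|p-p[t]\|\le\kappa t$. Fix an ordered set $U$ of $O(1/\kappa)$ rational vectors such that every unit vector is within $\kappa$ of one of them.

Given $q\in Q$ and $p\in S$, put $\bar p=p[d(q)]$ and $\ell=|\bar pq|$. If $\ell<d(q)/2$, we say that $q$ *serves* $p$. Otherwise, let $u$ be the first vector of $U$ within $\kappa$ of $(q-\bar p)/\ell$, and say that $q$ serves $p$ if
$$d(p[t]+tu)\ge(\alpha-6\kappa)\,t\qquad\text{for all }0<t\le\ell.\tag{1}$$
The function $t\mapsto p[t]$ is piecewise constant with at most $|S|$ pieces, so (1) can be tested in polynomial time.

**Claim 8.** If $q$ $\alpha$-guards $p$, then $q$ serves $p$. If $q$ serves $p$, then $q$ $(1-\varepsilon)\alpha$-guards $p$.

*Proof.* If $\ell<d(q)/2$, then $|pq|\le d(q)$ and all three relations hold. Otherwise $|p\bar p|\le2\kappa\ell$, so $|pq|/\ell\in[1-2\kappa,1+2\kappa]$. The point $x_t=p+(t/\ell)(q-p)$ satisfies
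$$\|x_t-(p[t]+tu)\|\le\kappa t+(t/\ell)(2\kappa\ell+\kappa\ell)=4\kappa t.$$
If $q$ $\alpha$-guards $p$, then $d(x_t)\ge(\alpha-2\kappa)t$, and (1) follows. Conversely, (1) gives
$$d(x_t)\ge(\alpha-10\kappa)t\ge(\alpha-12\kappa)(t/\ell)|pq|.$$
Since $\alpha-12\kappa=(1-\varepsilon)\alpha$, Observation 2 completes the proof. ∎

**Copies.** For each $q\in Q$ of level $j$, attach a *copy* of $q$ to every cell $C$ of level $j$ that meets $D(q,d(q)/\alpha)$. This copy *covers* the points of $S\cap C$ that $q$ serves. Its *trace* on a cell $C'\subseteq C$ is the set of points of $S\cap C'$ that it covers.

**Claim 9.** There is a $K=\mathrm{poly}(1/(\alpha\varepsilon\sigma))$ such that every cell $C$ has at most $K$ attached copies, and the copies attached to ancestors of $C$ have at most $K$ distinct traces on $C$.

*Proof.* If a copy of $q$ is attached to a cell of level $j$, then $q$ is within $2^j$ of that cell and $d(q)\ge\alpha2^j/(4m)$. By sparsity, each cell has $O(m^2/(\alpha\sigma)^2)$ copies.

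Let $C$ have level $i$, and put $T=2^{i+1}/\kappa$. Among the copies attached to ancestors of $C$, those with $d(q)<2T$ belong to the nearest $O(\log\frac m{\alpha\kappa})$ ancestors. Their number is thus within the claimed bound.

Now let $d(q)\ge2T$. For each $t\ge T$, the point $p[t]$ is the same for all $p\in S\cap C$. Hence $\bar p$, $\ell$ and $u$ are also the same for all these $p$. If $\ell<d(q)/2$, the trace is $S\cap C$. Otherwise $\ell\ge T$, and the part of (1) with $t\ge T$ holds either for all $p\in S\cap C$ or for none. The part with $t<T$ depends on $q$ only through $u$. So these copies have at most $|U|+2$ distinct traces. ∎

**Theorem 10.** One can compute at most $(1+\varepsilon)k$ points of $Q$ that $(1-\varepsilon)\alpha$-guard $S$. The running time is $2^{\mathrm{poly}(1/(\alpha\varepsilon\sigma))}$ times a polynomial in the input size.

*Proof.* For each shift we compute a smallest set of copies covering $S$, if there is one. We return the points underlying the best of these sets. By Claim 8, they $(1-\varepsilon)\alpha$-guard $S$.

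Let $C$ be a cell that meets $S$, and let $X$ be a union of traces on $C$ of copies attached to its proper ancestors. Let $F(C,X)$ be the least number of copies, attached to $C$ or its descendants, that cover $(S\cap C)\setminus X$. Then
$$F(C,X)=\min_Y\Big(|Y|+\sum_{C'}F\big(C',(X\cup\mathrm{cov}(Y))\cap C'\big)\Big).$$
Here $Y$ ranges over sets of copies attached to $C$, $\mathrm{cov}(Y)$ is the set they cover, and $C'$ ranges over the children of $C$ that meet $S$. Below the lowest level of $Q$, the value is $0$ if $X=S\cap C$ and $\infty$ otherwise. The optimum is the sum of $F(C,\emptyset)$ over the cells of level $J$ that meet $S$. There are polynomially many relevant cells, and by Claim 9 each has at most $4^K$ pairs $(X,Y)$.

It remains to bound the size. Let $q$ have level $j$. Since $m$ is odd, the vertical grid lines of level $j$, taken over all shifts, occur exactly once at each multiple of $2^j/m$. The same holds for the horizontal lines. The disk $D(q,d(q)/\alpha)$ has diameter less than $2^j/m$. So $q$ has a single copy for all but at most two shifts, and it never has more than four.

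The $k$ points that $\alpha$-guard $S$ therefore have at most $(1+6/m)k\le(1+\varepsilon)k$ copies on average over the shifts. These copies cover $S$, by Observation 2(b) and Claim 8. ∎

## 3 A $(1+\varepsilon)$-approximation for robustly guarding a polygon

To use Theorem 10 we need a sparse candidate set of polynomial size. Long corridors are the obstacle, and we first guard them almost optimally. In Sections 3.1 and 3.2, let $\eta=\varepsilon/10$ and $\Lambda=20/(\alpha\eta)$.

### 3.1 Corridors along the medial axis

Call an interior point $x$ a *corridor point* if it has two distinct nearest points on $\partial P$ and $D(x,2\Lambda d(x))$ contains no vertex. The edges containing the two nearest points are its *walls*. Let $h_1,h_2$ be the signed distances from the lines of the walls, positive at $x$. Put $w=(h_1+h_2)/2$, and call the line $\{h_1=h_2\}$ the *axis*. Let $\psi$ be the angle between the axis and either wall. Then $\nabla w$ is parallel to the axis and has length $\sin\psi$.

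**Lemma 11.** Let $x$ be a corridor point and let $\rho=d(x)$. The component of $P\cap D(x,\Lambda\rho)$ containing $x$ is the convex set $K_x=D(x,\Lambda\rho)\cap\{h_1,h_2\ge0\}$. Moreover, $1/\cos\psi\le1+\eta$, and every $y\in K_x$ with $|xy|\le5\rho/\alpha$ satisfies
$$d(y)=\min\{h_1(y),h_2(y)\}\le w(y)\qquad\text{and}\qquad|w(y)-\rho|\le\eta\rho.$$

*Proof.* The component of $P\cap D(x,2\Lambda\rho)$ containing $x$ is bounded by chords that cut off pairwise disjoint arcs. Each wall cuts off an arc of angle $2\arccos\frac1{2\Lambda}>2\pi/3$. A third such chord meeting $D(x,\Lambda\rho)$ would cut off an arc of angle at least $2\pi/3$, which is impossible. This proves the first statement.

Since the two arcs are disjoint, the angle $\pi-2\psi$ between the normals of the walls is at least $2\arccos\frac1{2\Lambda}$. Thus $\sin\psi\le\frac1{2\Lambda}$, which gives the bounds on $\cos\psi$ and on $w$. The formula for $d(y)$ follows, because $D(y,2\rho)\subseteq D(x,\Lambda\rho)$. ∎

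Let $M$ be the set of corridor points $x$ with $d(x)\ge\delta/2$. The points of $M$ with a given pair of walls form a subset of a line, defined by $O(n)$ conditions of constant degree, and $d$ is affine on this subset. So in polynomial time we can partition $M$ into $\nu=\mathrm{poly}(N,1/\varepsilon)$ segments, called *pieces*. On each piece the walls are fixed and $d$ varies by a factor of at most $1+\eta$.

For a piece $I$, put
$$D_I=\sup_Id\qquad\text{and}\qquad s_I=2(1+\eta)^2D_I\cot\theta .$$
Place $\lceil|I|/s_I\rceil+1$ equally spaced points on the closure of $I$, including its endpoints. Let $G_0$ be the list of these points over all pieces.

**Lemma 12.** $|G_0|\le\mathrm{OPT}_\alpha+2\nu$.

*Proof.* We first show that for every $x\in I$, some guard of $G^*$ lies on the axis of $I$ within distance $s_I/2$ of $x$. Let $\rho=d(x)$, let $f$ be the point of the first wall nearest to $x$, and let $g\in G^*$ guard $f$.

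Suppose $|fg|\ge2\rho/\alpha$. The point $y$ of $fg$ at distance $2\rho/\alpha$ from $f$ lies in $K_x$ and has $d(y)\ge2\rho$, contrary to Lemma 11. Hence $g\in K_x\cap D(x,3\rho/\alpha)$ and $d(g)\le(1+\eta)\rho$. No vertex lies within $3d(g)/\alpha$ of $g$, so Lemma 4(ii) shows that $g$ is on the axis.

Let $f'$ be the projection of $g$ to the first wall. Since $|fg|\le d(g)/\alpha$, we have $|ff'|\le d(g)\cot\theta$. Therefore $|xg|=|ff'|/\cos\psi\le s_I/2$.

Now suppose that $k_I$ guards of $G^*$ lie in the relative interior of $I$. They divide $I$ into $k_I+1$ intervals. Applying the above to the midpoints shows that each interval has length at most $s_I$. So we placed at most $k_I+2$ points for $I$. Summing over the pieces proves the lemma. ∎

**Lemma 13.** Let $g$ be maximal, with no vertex within $3\Lambda d(g)$ of it. Then every $p\in\mathrm{Vis}_\alpha(g)$ is $(1-3\eta)\alpha$-guarded by a point $y\in G_0$ with $|gy|\le3d(g)/\alpha$.

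*Proof.* By Lemma 4, $g$ is a corridor point and $\rho=d(g)\ge\delta$. We apply Lemma 11 at $g$, noting that $p\in K_g\cap D(g,\rho/\alpha)$.

Let $x$ be the projection of $p$ to the axis. Then $|gx|\le\rho/\alpha$, and $d(x)=w(x)=w(p)$ lies between $(1-\eta)\rho$ and $(1+\eta)\rho$. The distance from $x$ to every vertex exceeds $3\Lambda\rho-\rho/\alpha\ge2\Lambda d(x)$. So $x$ lies in a piece $I$ with the same walls as $g$. We have
$$|px|=\frac{|h_1(p)-h_2(p)|}{2\cos\psi}\le\frac{w(p)}{\cos\psi}\le(1+\eta)D_I.$$
Choose a point $y$ placed for $I$ with $|xy|\le s_I/2$. Then
$$|py|\le(1+\eta)^2D_I\sqrt{1+\cot^2\theta}=(1+\eta)^2D_I/\alpha\le(1+\eta)^3d(y)/\alpha.$$
Since $D_I\le(1+\eta)^2\rho$, we get $|gy|\le3\rho/\alpha$, and so $D(y,d(y))\subseteq K_g$. Now apply Observation 2(c). ∎

Finally, we move the two endpoints of each progression in $G_0$ to rational points, by at most $\eta\alpha\delta/4$, keeping the points equally spaced. By Lemma 3, Lemma 13 remains true with robustness $(1-7\eta)\alpha$ and with $|gy|\le4d(g)/\alpha$.

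### 3.2 A set of candidate guards

Let $\sigma$ be the largest power of two that is at most $\eta\alpha$. For a finite set $A$, we define a set $Q(A)$ as follows. For each power of two $r\in[\delta,\operatorname{diam}P]$, take all points $q\in\sigma r\mathbb Z^2$ that lie within $7\Lambda r$ of $A$ and satisfy $r/2\le d(q)\le3r$.

Then $|Q(A)|=O(|A|N\Lambda^2/\sigma^2)$. The lattices are nested, so $Q(A)$ is $\sigma/3$-sparse. It also has the following property.

> $(*)$ If $g$ is maximal and lies within $3\Lambda d(g)$ of $A$, then a single point of $Q(A)$ $(1-4\eta)\alpha$-guards all of $\mathrm{Vis}_\alpha(g)$.

To see this, choose $r$ with $r\le d(g)<2r$, which is possible by Lemma 4(i). The point of $\sigma r\mathbb Z^2$ nearest to $g$ belongs to $Q(A)$, and Lemma 3 applies to it.

An *implicit list* of points consists of $\mathrm{poly}(N,1/\alpha,1/\varepsilon)$ arithmetic progressions of rational points. Each progression is given by its endpoints and its length. The size of the list is the sum of the lengths.

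**Theorem 14.** In time $\mathrm{poly}(N,1/\alpha,1/\varepsilon)$ one can compute one of the following:

- (a) an implicit list of at most $(1+\varepsilon)\,\mathrm{OPT}_\alpha$ points that $(1-\varepsilon)\alpha$-guard $P$;
- (b) an explicit $\Omega(\alpha\varepsilon)$-sparse set $Q$ that has a subset of at most $\mathrm{OPT}_\alpha$ points that $(1-\varepsilon)\alpha$-guard $P$.

*Proof.* Let $V$ be the vertex set of $P$, and put $b=|Q(V)|+2\nu$. Each $g\in G^*$ satisfies the hypothesis of Lemma 13, or that of $(*)$ with $A=V$. Hence $G_0\cup Q(V)$ $(1-\varepsilon)\alpha$-guards $P$. By Lemma 12, it has size at most $\mathrm{OPT}_\alpha+b$.

If $|G_0|\ge b+b/\varepsilon$, then Lemma 12 gives $\mathrm{OPT}_\alpha\ge b/\varepsilon$, and $G_0\cup Q(V)$ satisfies (a).

Otherwise $G_0$ has polynomial size, and we compute $Q=Q(V\cup G_0)$. By Lemma 13, every $g\in G^*$ lies within $3\Lambda d(g)$ of $V\cup G_0$. Property $(*)$ gives (b). ∎

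### 3.3 The approximation scheme

Put $\beta=(1-\varepsilon/2)\alpha$ and $\gamma=(1-\varepsilon/2)\beta\ge(1-\varepsilon)\alpha$. Apply Theorem 14 with $\varepsilon/2$ in place of $\varepsilon$. In case (a) we are done.

In case (b), compute a set $S$ with a point in every cell of the arrangement in $P$ of the regions $\mathrm{Vis}_\gamma(q)$, $q\in Q$. Any subset of $Q$ that $\gamma$-guards $S$ then $\gamma$-guards $P$. We know that some subset of $Q$ of size at most $\mathrm{OPT}_\alpha$ $\beta$-guards $S$. Theorem 10, with parameters $\beta$ and $\varepsilon/2$, therefore returns at most $(1+\varepsilon)\,\mathrm{OPT}_\alpha$ points of $Q$ that $\gamma$-guard $P$. This proves our main theorem.

**Theorem 15.** Let $P$ be a polygon, possibly with holes, for which $\mathrm{OPT}_\alpha$ is finite. In time $2^{\mathrm{poly}(1/(\alpha\varepsilon))}N^{O(1)}$ one can deterministically compute an implicit list of at most $(1+\varepsilon)\,\mathrm{OPT}_\alpha$ points that $(1-\varepsilon)\alpha$-robustly guard $P$. The points can then be written out in $N^{O(1)}$ time each.

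## 4 Reducing the running time for small $\alpha$ and $\varepsilon$

By Theorem 6, the running time in Theorem 15 cannot be made polynomial in $1/\varepsilon$ unless P = NP. If we require time polynomial in all the parameters, we can still improve both guarantees of [13].

**Theorem 16.** In time $\mathrm{poly}(N,1/\alpha,1/\varepsilon)$ one can compute an implicit list of $O(\min\{\frac1{\alpha\varepsilon},\log\frac N{\alpha\varepsilon}\})\,\mathrm{OPT}_\alpha$ points that $(1-\varepsilon)\alpha$-robustly guard $P$.

*Proof.* Start as in Section 3.3. We may assume case (b), so $\mathrm{OPT}_\beta\le\min\{\mathrm{OPT}_\alpha,|Q|\}$. Greedily covering $S$ by the regions $\mathrm{Vis}_\gamma(q)$ gives the factor $O(\log|S|)=O(\log\frac N{\alpha\varepsilon})$.

For the other bound, put $\eta=\varepsilon/8$, so that $\gamma=(1-4\eta)\beta$. Let $s(p)$ be the largest distance from $p$ to a point that $\beta$-guards it. Then $s(p)\ge\delta/4$. Indeed, if the guard of $p$ in $G^*$ is within $\delta/2$ of $p$, then $d(p)\ge\delta/2$, and every point at distance $\delta/4$ from $p$ guards it.

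Start with no guards, and call a point of $P$ *exposed* if it is not yet $\gamma$-guarded. While exposed points exist, perform the following round.

1. Let $r$ be the largest power of two with $r\le s(p)$ for all exposed $p$.
2. Choose an exposed $p$ with $s(p)<2r$.
3. Add all points of $P\cap D(p,5r)$ that have one coordinate in $(r/4)\mathbb Z$ and the other in $\eta\beta r\mathbb Z$.

Each round adds $O(1/(\alpha\varepsilon))$ points. We claim that they $\gamma$-guard every exposed $p'$ that has a common $\beta$-guard $g$ with $p$, including $p$ itself.

Note that $|pg|<2r$. If $|p'g|\ge r$, take the part of $p'g$ of length $r/2$ that ends at $g$. Otherwise $|pp'|<3r$. In that case choose a $\beta$-guard $g'$ of $p'$ at distance exactly $r$, and take the half of $p'g'$ that ends at $g'$.

In both cases we have a segment of length $r/2$ in $D(p,4r)$, whose points $\beta$-guard $p'$ from distance at least $r/2$. It contains a point $y$ with a coordinate in $(r/4)\mathbb Z$. Some added point is within $\eta\beta r/2\le\eta\beta|p'y|$ of $y$, and Lemma 3 proves the claim.

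Hence no two of the chosen points $p$ have a common $\beta$-guard, and there are at most $\mathrm{OPT}_\beta$ rounds. All added points have polynomial bit length, so each round takes polynomial time by the facts from [7] quoted in Section 2. We return the smaller of the two solutions. ∎

We do not know the best factor achievable in time polynomial in all three parameters.

## A Missing proofs

### A.1 Proof of Theorem 5

Write $\tau(H)$ for the size of a smallest vertex cover of a hypergraph $H$. We start from a standard hardness result. We include the argument, which follows [25], because we need the degree bound.

**Lemma 17.** For every $c\ge1$ there are constants $k\ge3$ and $B$ such that $\tau$ is NP-hard to approximate within factor $c$ in $k$-partite $k$-uniform hypergraphs of maximum degree at most $B$.

*Proof.* A Label Cover instance is a bipartite graph with a map $\pi_{xy}:\Sigma\to\Sigma$ on each edge $xy$. Labels $a$ for $x$ and $b$ for $y$ satisfy the edge if $\pi_{xy}(a)=b$. For every $\zeta>0$, it is NP-hard to distinguish satisfiable instances from those in which at most a $\zeta$ fraction of the edges can be satisfied. This holds for biregular graphs whose degrees and alphabet depend only on $\zeta$ [3, 18, 26]. Replacing each vertex by as many twins as its degree makes the graph regular and preserves the optimal fraction. Take $\zeta<1/(32c^2)$, and let $n_0$ be the number of vertices.

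The vertices of $H$ are the pairs (vertex, label). For each edge $xy$ and each $T\subseteq\Sigma$, include the hyperedge
$$\{(x,a):\pi_{xy}(a)\in T\}\cup\{(y,b):b\notin T\}.$$
A satisfying labeling gives a cover of size $n_0$.

Conversely, a cover gives a list $L_x$ of labels for each vertex $x$. Taking $T=L_y$ shows that $\pi_{xy}(L_x)\cap L_y\neq\emptyset$ for every edge. If the cover has size at most $cn_0$, then by regularity at least half of the edges have both lists of size at most $4c$. Random labels from the lists then satisfy at least a $1/(32c^2)$ fraction of the edges in expectation. This proves the gap.

The degrees and hyperedge sizes of $H$ are bounded. So we can greedily color its vertices with a constant number $k\ge3$ of colors, with no color repeated in a hyperedge. Add to each hyperedge a new private vertex of each missing color. This does not change $\tau$. ∎

Let $H=(V,E)$ be such a hypergraph, without isolated vertices, and let $\tau=\tau(H)$. Then $|V|\le k|E|\le kB\tau$. Choose a prime $q$ between $\max\{|V|,k^2\}$ and twice that number, and identify $V$ with a subset of $\mathbb F_q$. Let $i(v)$ be the color of $v$. Let $m\ge3$ be a constant, to be chosen in terms of $k$ and $B$.

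**A labeled grid.** Put $Z=\mathbb F_q^m\times\mathbb F_q^k$. Write $z\in Z^k$ as $(z_1,\dots,z_k)$, with $z_j=(y_j,u_j)$. A *row in direction $i$* is obtained by varying $z_i$ and fixing the other coordinates. Its *label* is
$$\lambda_i(z)=\sum_{s=1}^m\prod_{j\ne i}y_{j,s}+\sum_{j\ne i}u_{j,i}.$$
A vertex $v$ *owns* the rows in direction $i(v)$ with label $v$. There are $R=|Z|^{k-1}/q$ of them. Let
$$X=\{z\in Z^k:(\lambda_1(z),\dots,\lambda_k(z))\in E\},$$
where hyperedges are listed in order of color. Put $\nu_v=q\cdot\mathbf 1[\lambda_{i(v)}=v]$. Expectations below are over uniform $z$, so $\mathbb E\nu_v=1$.

**Claim 18.**

- (a) On every row in direction $i$, the vector $(\lambda_j)_{j\ne i}$ is uniformly distributed.
- (b) Let $i=i(v)$. For each $j\ne i$, let $f_j:Z^k\to[-1,1]$ depend on neither $z_i$ nor $z_j$. Then $\big|\mathbb E\,(\nu_v-1)\prod_{j\ne i}f_j\big|\le q^{1-m/2^k}$.

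*Proof.* Part (a) holds because $u_{i,j}$ is a summand of $\lambda_j$ and occurs in no other label.

Part (b) is the argument of [5]. Let $\chi$ be a nontrivial additive character of $\mathbb F_q$. Then $\nu_v-1=\sum_{a\ne0}\chi(a(\lambda_i-v))$. Fix $a\neq0$ and all the $u_j$. Apply Cauchy–Schwarz once for each $j\ne i$, duplicating $y_j$ and eliminating $f_j$. This gives
$$\Big|\mathbb E_y\,\chi(a\lambda_i)\prod_{j\ne i}f_j\Big|^{2^{k-1}}\le\mathbb E_{y,y'}\,\chi\Big(a\sum_{s=1}^m\prod_{j\ne i}(y_{j,s}-y'_{j,s})\Big).$$
The right side factors over $s$. Each factor is the probability that a product of $k-2$ independent uniform elements of $\mathbb F_q$ is zero, which is at most $k/q\le q^{-1/2}$. Take roots, average over the $u_j$, and sum over $a$. ∎

**Placing the grid in the plane.** For each $i$ and each $t\in Z$, introduce a variable $\xi_i(t)$. Map $z$ to $\sum_i\xi_i(z_i)\cdot(1,i)$. Each row is mapped into a line.

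For distinct $z,z',z''$, put $a_i=\xi_i(z'_i)-\xi_i(z_i)$ and $b_i=\xi_i(z''_i)-\xi_i(z_i)$. The three images are collinear exactly when the multilinear polynomial
$$\sum_{i<j}(j-i)(a_ib_j-a_jb_i)$$
vanishes. Suppose it vanishes identically. Different pairs $i<j$ involve different monomials, so $a_ib_j=a_jb_i$ for all $i,j$. Choose $i$ with $a_i\ne0$. If $b_i=0$ then $z''=z$, and if $b_i=a_i$ then $z''=z'$. So $z_i,z_i',z_i''$ are distinct. Comparing the coefficients of $\xi_i(z_i')$ and $\xi_i(z''_i)$ gives $a_j=b_j=0$ for all $j\ne i$. Hence the three points lie in a row.

Consider the polynomials of all triples not in a row, together with the differences of first coordinates of all pairs. They are nonzero, multilinear, and polynomially many. Fix the variables one at a time, keeping every polynomial nonzero. At each step, each polynomial excludes at most one value, so polynomially bounded integers suffice.

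We identify $Z^k$ with its image. The first coordinates are distinct, and a line containing three grid points meets the grid in exactly one row.

**Lemma 19.** For a suitable constant $m$, the least number $L$ of lines covering $X$ satisfies $R\tau/2\le L\le R\tau$.

*Proof.* The rows owned by a vertex cover of $H$ cover $X$. So $L\le R\tau\le|Z|^{k-1}$.

For the lower bound, fix a cover by $L$ lines, and call a row *chosen* if its line is in the cover. At most $2L$ points of $X$ lie in no chosen row. For a family of functions $g_v:Z^k\to\mathbb R_{\ge0}$, $v\in V$, define
$$\Phi=\mathbb E\Big[\sum_{v\in V}(1-g_v)+\sum_{e\in E}\prod_{v\in e}g_v\Big].$$
If all the $g_v$ take values in $\{0,1\}$, then $\Phi\ge\tau$. Indeed, for each $z$ the bracket is the size of the set $\{v:g_v(z)=0\}$ plus the number of hyperedges that this set misses.

Initially, let $g_v(z)=0$ if the row through $z$ in direction $i(v)$ is chosen, and $g_v(z)=\nu_v(z)$ otherwise. Then $1-\mathbb Eg_v$ is the fraction of the rows owned by $v$ that are chosen. The sum over $E$ equals $q^k$ at the points of $X$ in no chosen row, and is zero elsewhere. So initially
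$$\Phi\le\frac LR+\frac{2Lq^k}{|Z|^k}\le\frac LR+\frac2{q^m}\le\frac LR+\frac14.$$

We now replace the $g_v$, one at a time, by $\{0,1\}$-valued functions. Each new $g_v$ will still be independent of $z_{i(v)}$. We show that each replacement increases $\Phi$ by at most $\zeta=1/(4kB)$.

Consider the step for $v$, and let $i=i(v)$. Using the current functions, put
$$F=\sum_{e\ni v}\mathbb E_{z_i}\prod_{w\in e\setminus\{v\}}g_w .$$
Each $g_w$ is bounded by $\nu_w$ or by $1$, so Claim 18(a) gives $0\le F\le B$. The part of $\Phi$ that depends on $g_v$ is $-\mathbb E\,g_v(1-F)$. Replace $g_v$ by $\mathbf 1[F<1]$. Since the old function satisfies $0\le g_v\le\nu_v$, the increase in $\Phi$ is at most
$$\mathbb E\,(\nu_v-1)\max\{1-F,0\}.$$

By the Weierstrass theorem, some polynomial $\sum_{r\le r_0}c_rt^r$ is within $\zeta/3$ of $\max\{1-t,0\}$ on $[0,B]$. It depends only on $k$ and $B$. As $\mathbb E|\nu_v-1|\le2$, the increase is at most
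$$\frac{2\zeta}3+\sum_{r\le r_0}|c_r|\,\big|\mathbb E\,(\nu_v-1)F^r\big|.$$

Expand $F^r$ using $r$ independent copies of $z_i$. For fixed values of these copies, we get at most $B^r$ products, each of at most $kr$ functions bounded by $q$. Each function is independent of $z_i$ and of some other coordinate $z_j$. Grouping the functions by $j$ and applying Claim 18(b) gives
$$\big|\mathbb E\,(\nu_v-1)F^r\big|\le B^rq^{kr+1-m/2^k}.$$
For $m$ large enough in terms of $k$ and $B$, the increase is thus at most $\zeta$, for every $q\ge2$.

After all replacements,
$$\tau\le\Phi\le\frac LR+\frac14+\zeta|V|\le\frac LR+\frac\tau2 ,$$
which proves the lemma. ∎

Since $k$ and $m$ are constants, the construction takes polynomial time. Also $|X|\ge L\ge R/2$, so the coordinates are polynomial in $|X|$. Theorem 5 follows from Lemmas 17 and 19. ∎

### A.2 Proof of Theorem 6

We use a spike box, as in [10, 13], built so that the optimum is preserved exactly. Let $(a_i,b_i)\in[-T,T]^2$ be an instance from Theorem 5 with at least two points, and let $L$ be its optimum. Implicit constants may depend on $\alpha$.

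**The polygon.** Fix a rational $\eta\in(0,1/10]$ with $\alpha(1+4\eta)\le1-\eta$ and $\theta+3\eta<\pi/2$. Let $o$ be the origin. Fix a rational convex polygon $K$ with $D(o,1)\subseteq K\subseteq D(o,1+\eta)$, whose bottom side contains $[-4\eta,4\eta]\times\{-1\}$.

Take the dual lines $x=a_iy+b_i$. Scale the $x$-coordinate by $\eta^2/(10T^2)$ and the $y$-coordinate by $\eta/(10T)$, and call the resulting lines $\ell_i$. They make angles at most $\eta$ with the vertical, and all their crossings lie in $D(o,\eta)$. They meet the line $y=-1$ at points with $|x|<3\eta$, spaced $\Omega(1/T)$ apart. By duality, some $L$ crossings hit all the lines.

Let $\mu=c_0/T$ and $\xi=c_0/T^3$, for a small rational constant $c_0>0$. Let $p_i$ be the point of $\ell_i$ at height $-1-\mu$. Let $\Omega_i$ be an upward wedge around $\ell_i$ with apex $p_i$, whose sides have rational directions and make angles in $[\theta,\theta+\xi]$ with $\ell_i$.

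For small $c_0$, the spikes $\Delta_i=\Omega_i\cap\{y\le-1\}$ are disjoint triangles with bases inside the bottom side of $K$. They also lie on the inner side of the lines of all other sides of $K$. So $P=K\cup\bigcup_i\Delta_i$ is a simple polygon of polynomial bit length, and each set $\Omega_i\cap(K\cup\Delta_i)$ is convex.

**$L$ guards suffice.** Let $g\in\ell_i\cap D(o,\eta)$. Then $d(g)\ge1-\eta$, so $g$ $\alpha$-guards all of $K$. Since $|p_ig|\le1+4\eta$, the disk $D(g,\alpha|p_ig|)$ lies in $\Omega_i\cap K$.

Every $p\in\Delta_i$ satisfies $|pg|\le|p_ig|$, because $|pp_i|=O(\mu)$ and the angle $pp_ig$ is at most $\pi/2-\eta$. So the cone from $p$ to $g$ lies in the convex set $\Omega_i\cap(K\cup\Delta_i)$. Hence $g$ $\alpha$-guards $\Delta_i$, and $\mathrm{OPT}_\alpha\le L$.

**$L$ guards are needed.** Choose a rational $\varepsilon=\Theta(\xi)$ with $(1-\varepsilon)\alpha\ge\sin(\theta-\xi)$. Suppose that $g$ $(1-\varepsilon)\alpha$-guards $p_i$. The cone from $p_i$ to $g$ lies in $\Omega_i$, so either $g=p_i$ or $p_ig$ makes an angle at most $2\xi$ with $\ell_i$. In both cases $g$ is within $6\xi$ of $\ell_i$.

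Undo the scaling. The input points whose tips $p_i$ are guarded by $g$ then lie within vertical distance $O(\xi T^2)$ of one line. Any three of them span a triangle of area $O(\xi T^3)$, which is less than $1/2$ for small $c_0$. Since they are integer points, they are collinear. Thus $\mathrm{OPT}_{(1-\varepsilon)\alpha}\ge L$.

We conclude that $\mathrm{OPT}_{(1-\varepsilon)\alpha}=\mathrm{OPT}_\alpha=L$, with $1/\varepsilon$ polynomially bounded. Both statements follow from Theorem 5. ∎

### A.3 Proof of Theorem 7

We thicken a drawing of a planar graph, as is done for other notions of vision in [8, 23]. Vertex Cover is NP-hard in connected planar graphs of maximum degree 3 [19]. Such a graph can be drawn in polynomial time on a grid of polynomial size, with its edges as internally disjoint grid paths [27].

Scale the drawing by 2, and put a vertex at every point of $2\mathbb Z^2$ on it. If the path of an original edge now has an even number of edges, subdivide one of them at its midpoint. Every original edge is then subdivided an even number of times, and each pair of subdivisions raises the vertex cover number by exactly one. So it is NP-hard to compute the vertex cover number $\tau$ of the new graph, which is triangle-free.

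Move each vertex $(a,b)$ by $\frac1{100}(b^2\bmod5,\ a^2\bmod5)$, keeping the edges straight. Non-adjacent edges stay more than $1/2$ apart. No two adjacent edges are now collinear, because no three points of a parabola over $\mathbb F_5$ are collinear. Up to translation, there are only finitely many possibilities for the part of the drawing within distance 1 of an edge.

Let $P$ be the union of the convex sets $e+[-w,w]^2$ over all edges $e$. For a small absolute constant $w>0$, every point that sees the midpoint of an edge $e$ is within $1/4$ of $e$. Otherwise, let $w\to0$ in one of the finitely many local configurations. In the limit we get a segment in the drawing from the midpoint of $e$ to a point at distance $1/4$ from $e$. This would require an adjacent edge collinear with $e$.

The edges whose midpoints are seen by one guard are therefore pairwise adjacent. As the graph is triangle-free, they share a vertex. So at least $\tau$ guards are needed, even under ordinary visibility.

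Conversely, $e+[-w,w]^2$ has diameter less than 3 and contains the disk of radius $w$ around each endpoint of $e$. So a vertex cover $\alpha$-guards $P$ for every $\alpha\le\alpha_0=w/3$. Hence $\mathrm{OPT}_\alpha=\tau$, and any set of at most $\mathrm{OPT}_\alpha$ points that guards $P$ has size exactly $\tau$. ∎
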